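# Global existence and linear scattering for relativistic Chern–Simons equations without compact support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae and Oh proved global existence and decay for the massive Chern–Simons–Higgs and Chern–Simons–Dirac equations on $\mathbb R^{1+2}$, for small compactly supported $H^5$ data. They left scattering open. We remove the support assumption, lower the regularity to $H^2$ with one weight $\langle x\rangle$, and remove the logarithmic growth of the energies. We then prove scattering to free waves, without phase correction. This holds in the radial gauge for general gauge groups, and in the Coulomb gauge for $U(1)$. The last result settles a problem stated by Lee and Yang in 2026.

## 1. Introduction

### 1.1 The equations

We use the metric $\eta=\operatorname{diag}(-1,1,1)$, with $t=x^0$ and $\epsilon_{012}=1$. Greek indices run over $0,1,2$ and Latin indices over $1,2$.

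Let $G$ be a Lie group whose Lie algebra $\mathfrak g$ has an Ad-invariant inner product. Let $G$ act unitarily on a finite-dimensional space $V$. Define an antisymmetric real-bilinear map $[\![\cdot,\cdot]\!]:V\times V\to\mathfrak g$ by
$$\langle [\![v,w]\!],\xi\rangle_{\mathfrak g}=\operatorname{Re}\langle \xi v,w\rangle .$$
A connection $A$ has covariant derivative $D=\partial+A$, curvature $F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu]$, and wave operator $\Box_A=D^\mu D_\mu$.

Fix $m,\kappa\neq0$. The two systems are
$$\Box_A\phi-m^2\phi=U(\phi),\qquad \kappa F_{\mu\nu}=\epsilon_{\mu\nu\sigma}J^\sigma,\qquad J_\mu=2[\![\phi,D_\mu\phi]\!], \tag{CSH}$$
$$i\gamma^\mu D_\mu\phi+m\phi=0,\qquad \kappa F_{\mu\nu}=\epsilon_{\mu\nu\sigma}J^\sigma,\qquad J_\mu=[\![\phi,i\gamma^0\gamma_\mu\phi]\!]. \tag{CSD}$$

In (CSH), $U$ is the gradient of a $G$-invariant real polynomial whose terms have degree at least four. This includes the abelian and non-abelian self-dual models. In (CSD), $V=\mathbb C^2\otimes W$, the group acts on $W$, and $(\gamma^0,\gamma^1,\gamma^2)=(\sigma_3,i\sigma_2,-i\sigma_1)$ in terms of the Pauli matrices.

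Initial data are $(a,f,g)=(A_x,\phi,D_0\phi)|_{t=0}$ for (CSH) and $(a,f)=(A_x,\phi)|_{t=0}$ for (CSD). They satisfy the constraint $\kappa F_{12}=J^0$. We measure them by the gauge invariant norms
$$E_k=\sum_{j\le k+1}\|\langle x\rangle^kD_x^jf\|_2+\sum_{j\le k}\|\langle x\rangle^kD_x^jg\|_2 .$$
For (CSD), terms containing $g$ are omitted throughout.

### 1.2 Previous results

To my knowledge, the best result on the long-time behaviour of these systems is that of Chae and Oh [CO, Theorems 1.5 and 1.7]. They assume that $(f,g)$ is supported in a disc of radius $R$ and has covariant $H^5\times H^4$ norm $\varepsilon\le\delta(R)$. They prove global existence and
$$|\phi|+|D\phi|\le C\varepsilon(1+|t|)^{-1}.$$
Their bound for the energy of $k$ Lorentz derivatives grows like the $k$-th power of a logarithm. They raise the question of removing the support condition [CO, Remark 1.9], and they state that scattering to free waves in any gauge is open [CO, §1.5].

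The abelian (CSD) in the Coulomb gauge is locally well-posed in $H^s$ for $s>1/4$ [BCM]. Lee and Yang [LY, §1.4] list global existence and long-time behaviour for this equation as unknown, and they expect modified scattering.

Related results are as follows.

- The abelian (CSH) is globally well-posed for large data, without information on decay [CC, ST].
- Wei and Yang [WY] prove large data decay for the massless defocusing abelian Higgs model.
- Small data scattering is known for the Chern–Simons–Schrödinger system [OP] and for a Dirac field coupled to a Chern–Simons–Proca field [HL].

### 1.3 New results

Let $Z_{\mu\nu}=x_\mu D_\nu-x_\nu D_\mu$. We write $\Gamma^I$ for a product of $|I|$ operators chosen from $1,D_\mu,Z_{\mu\nu}$. We write $D^{\le j}u$ for all spacetime covariant derivatives of $u$ of order at most $j$, and similarly $\Gamma^{\le j}u$. Put
$$\rho=1+|t|+|x|,\qquad \ell=\log(2+|t|).$$

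**Theorem 1.** For every $M>0$ there are $\delta,C>0$ with the following property. Suppose smooth data for (CSH) or (CSD) satisfy
$$E_1\le M,\qquad \|f\|_2+\|g\|_2\le\delta .$$
Then there is a smooth solution on $\mathbb R^{1+2}$, unique up to a smooth gauge transformation, and
$$\|D^{\le1}\Gamma^{\le1}\phi(t)\|_2\le CE_1,\qquad |\phi|\le CE_1\,\ell^{1/2}\rho^{-1}. \tag{1.1}$$
If moreover $E_k<\infty$ for some $k\ge2$, then
$$\|D^{\le1}\Gamma^{\le k}\phi(t)\|_2\le C_kE_k,\qquad |\Gamma^{\le k-2}\phi|\le C_kE_k\,\rho^{-1}. \tag{1.2}$$
Here $C_k$ depends only on the system, on $k$ and $M$, and on an upper bound for $E_k$.

In particular, smallness of $E_1$ is sufficient. No higher norm needs to be small, and the total charge need not vanish. The case $k=3$ contains both theorems of [CO].

Every smooth connection can be put in the *radial* (Fock–Schwinger, or Cronström) gauge $x^\mu A_\mu=0$, by parallel transport along rays from the origin. For $G=U(1)$, the *Coulomb gauge* is $A_\mu=\Delta^{-1}\partial_jF_{j\mu}$.

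**Theorem 2.** Put the solution of Theorem 1 in the radial gauge or, if $G=U(1)$, in the Coulomb gauge. Then there are solutions $\phi_\pm$ of the free Klein–Gordon equation, respectively the free Dirac equation, with mass $m$, such that
$$\|(\phi-\phi_\pm)(t)\|_{H^1}\le CE_1^3\,|t|^{-1/2}\ell^{3/4}\qquad(\pm t\ge1).$$
For (CSH), the same bound holds for $\|\partial_t(\phi-\phi_\pm)(t)\|_2$.

The equation considered in [LY] is, up to conventions,
$$\begin{gathered}i\partial_t\psi+i\alpha^j\partial_j\psi+m\gamma^0\psi=(A_0+\alpha^jA_j)\psi,\qquad \alpha^\mu=\gamma^0\gamma^\mu,\qquad J^\mu=\psi^\dagger\alpha^\mu\psi,\\ \kappa(A_0,A_1,A_2)=\Delta^{-1}(\partial_2J^1-\partial_1J^2,\,-\partial_2J^0,\,\partial_1J^0).\end{gathered}\tag{1.3}$$

**Corollary 3.** For every $M$ there is $\delta>0$ such that, if $\|\langle x\rangle\psi(0)\|_{H^2}\le M$ and $\|\psi(0)\|_2\le\delta$, then (1.3) has a unique solution in $C(\mathbb R;H^2)$. This solution is bounded in $H^2$ and scatters in $H^1$ to free Dirac waves.

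Thus no phase correction occurs, contrary to the expectation in [LY].

### 1.4 Method

We use Klainerman's vector field method [K1] in the gauge covariant form of [CO]. There the commutator $[\Box_A,Z]\phi$ is bounded using $x^\mu D_\mu\phi$, which does not decay. We observe that Klainerman's null form identity [K2] removes this loss. For (CSD), we first use Gordon's decomposition of the current [G] to shift the connection, which reduces the system to one of Higgs type.

A decay estimate that costs only one vector field then closes the argument. Outside the light cone we use fluxes through outgoing cones, as was done for the Maxwell–Klein–Gordon system in [KWY]. The cancellation in the Coulomb gauge is a relativistic analogue of the one found in [OP].

## 2. A common form of the two systems

Rescaling changes only $\kappa$ and $U$, so we assume $|m|=1$. The reflection $(t,x)\mapsto(-t,-x)$ changes the sign of $\kappa$ in (CSH) and of $m$ in (CSD). It therefore suffices to treat $t\ge0$.

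All multilinear maps below are real-multilinear, $G$-equivariant and independent of $(t,x)$. Covariant derivatives obey the Leibniz rule on such maps. Examples are $[\![\cdot,\cdot]\!]$, the Lie bracket, the action of $\mathfrak g$ on $V$, and multiplication by $i$ or $\gamma^\mu$. Tensors are differentiated componentwise in Cartesian coordinates.

**Lemma 4.** Let $c=0$ for (CSH) and $c=1/(2\kappa m)$ for (CSD), and put $B=A-cJ$. Let $D$ and $F$ now denote the covariant derivative and curvature of $B$. Then
$$(\Box_B-1)\phi=N(\phi,D\phi),\qquad F_{\mu\nu}=\epsilon_{\mu\nu\sigma}\big(b(\phi,D^\sigma\phi)+Q^\sigma(\phi)\big). \tag{2.1}$$
Here $b$ is bilinear and $Q^\sigma$ is quartic. The term $N$ is a finite sum of multilinear terms of degree at least three, each containing at most one factor $D\phi$.

*Proof.* For (CSH) this is immediate. For (CSD), write $D^A$ and $F^A$ for the objects associated with $A$, and put $\{v,w\}=[\![v,\gamma^0w]\!]$.

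The matrices $\gamma^0$ and $\gamma^0\gamma_\mu$ are Hermitian and commute with $G$. Hence $\{v,w\}$ is antisymmetric and $\{v,i\gamma_\mu w\}$ is symmetric. Since $J_\mu=\{\phi,i\gamma_\mu\phi\}$, we get
$$D^A_\nu J_\mu=2\{\phi,i\gamma_\mu D^A_\nu\phi\},\qquad D^A_\mu J^\mu=-2m\{\phi,\phi\}=0. \tag{2.2}$$

The gamma matrices satisfy $\gamma^\mu\gamma^\nu=-\eta^{\mu\nu}-i\epsilon^{\mu\nu\sigma}\gamma_\sigma$. Multiply the equation $\gamma^\nu D^A_\nu\phi=im\phi$ by $\gamma^\mu$ and apply $\{\phi,\cdot\}$. This gives Gordon's identity
$$mJ^\mu=-\{\phi,(D^A)^\mu\phi\}-\tfrac12\epsilon^{\mu\nu\sigma}D^A_\nu J_\sigma .$$
Contracting with $\epsilon$ yields
$$F^A_{\mu\nu}=-2c\,\epsilon_{\mu\nu\sigma}\{\phi,(D^A)^\sigma\phi\}+c(D^A_\mu J_\nu-D^A_\nu J_\mu).$$
The curvature of $A-cJ$ is therefore
$$F_{\mu\nu}=-2c\,\epsilon_{\mu\nu\sigma}\{\phi,(D^A)^\sigma\phi\}+c^2[J_\mu,J_\nu].$$
This has the required form, because $D^A=D+cJ$ and $J$ is quadratic in $\phi$.

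Squaring the Dirac equation gives $(\Box_A-1)\phi=\frac12\gamma^\mu\gamma^\nu F^A_{\mu\nu}\phi$. Also $D_\mu J^\mu=0$, by (2.2) and $[J_\mu,J^\mu]=0$. Hence
$$N=\tfrac1{2\kappa}\epsilon_{\mu\nu\sigma}\gamma^\mu\gamma^\nu J^\sigma\phi-2cJ^\mu D_\mu\phi-c^2J^\mu J_\mu\phi .\qquad\square$$

From now on $D$, $F$, $Z$ and $\Gamma$ refer to $B$, unless marked with $A$.

## 3. Commutation

To obtain weights outside the light cone, we introduce a constant parameter $\lambda\ge1$. In Sections 3–5 we let
$$\Gamma\in\{\lambda,\ \lambda D_\mu,\ Z_{\mu\nu}\}.$$
The choice $\lambda=1$ gives the operators of Theorem 1.

A *$k$-term* is an expression
$$p(\lambda,t,x)\,P\big(D^{e}\Gamma^{I_1}\phi,\Gamma^{I_2}\phi,\dots,\Gamma^{I_n}\phi\big),$$
where $P$ is multilinear, $p$ is a polynomial, and
$$e\in\{0,1\},\qquad |I_1|+\dots+|I_n|\le k,\qquad n\ge3+2\deg p .$$
In particular, a cubic $k$-term has no growing coefficient.

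**Lemma 5.** If (2.1) holds, then $(\Box_B-1)\Gamma^I\phi$ is a finite sum of $|I|$-terms. The maps $P$ and the coefficients of the polynomials $p$ depend only on $I$ and on the system.

*Proof.* We use induction on $|I|$. The case $|I|=0$ is (2.1). Two facts are needed for the inductive step.

*First, $\Gamma$ maps a $k$-term to a sum of $(k+1)$-terms.* If $\Gamma=\lambda$, absorb it into the second argument. Otherwise $\Gamma=D_K$, where $K$ is $\lambda\partial_\mu$ or $x_\mu\partial_\nu-x_\nu\partial_\mu$. Then $\deg(Kp)\le\deg p$. Apply the Leibniz rule and, when $e=1$, use
$$D_KD_\mu u=D_\mu D_Ku-(\partial_\mu K^\nu)D_\nu u+K^\nu F_{\nu\mu}u .$$
By (2.1), the last term raises $\deg p$ by one and $n$ by at least two. It leaves at most one derivative $D$ in the product. So it is also admissible.

*Second, if $u=\Gamma^I\phi$ with $|I|=k$, then $[\Box_B,D_K]u$ is a sum of $(k+1)$-terms.* Since $K$ is a Killing field,
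$$[\Box_B,D_K]u=2K^\nu F_{\mu\nu}D^\mu u+K^\nu(D^\mu F_{\mu\nu})u+(\partial^\mu K^\nu)F_{\mu\nu}u .$$
The last term is admissible because $\partial K$ is constant. By (2.1),
$$D^\mu F_{\mu\nu}=\epsilon_{\mu\nu\sigma}\big(b(D^\mu\phi,D^\sigma\phi)+\tfrac12b(\phi,F^{\mu\sigma}\phi)+D^\mu Q^\sigma\big). \tag{3.1}$$
Every contribution of degree at least five has a linear coefficient and at most one $D$, so it is admissible. The remaining contributions are
$$K^\nu\epsilon_{\mu\nu\sigma}\,b(\phi,D^\sigma\phi)D^\mu u\qquad\text{and}\qquad K^\nu\epsilon_{\mu\nu\sigma}\,b(D^\mu\phi,D^\sigma\phi)u .$$
If $K$ is a translation, combine $\lambda$ with one of the two derivatives to form a $\Gamma$. If $K$ is a Lorentz field, use the antisymmetry in the two derivatives and the identity
$$x_\sigma(D_\mu v\otimes D_\nu w-D_\nu v\otimes D_\mu w)=Z_{\sigma\mu}v\otimes D_\nu w-Z_{\sigma\nu}v\otimes D_\mu w+D_\sigma v\otimes Z_{\mu\nu}w, \tag{3.2}$$
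which follows by expanding the right side. In both cases we obtain cubic $(k+1)$-terms. $\square$

## 4. Energy and decay estimates

In Sections 4 and 5, $(B,\phi)$ is a smooth solution of (2.1) on $[0,T)\times\mathbb R^2$, and $\phi$ is supported in $|x|\le R+t$. **No constant depends on $R$, $T$ or $\lambda$.**

Let
$$\Omega_\lambda(t)=\{x:1+(|x|-t)_+\ge\lambda\}.$$
This is $\mathbb R^2$ if $\lambda=1$, and $\{|x|\ge t+\lambda-1\}$ if $\lambda>1$. On this set $\lambda\le\rho$. Define
$$d_k=\|\langle x\rangle^kD^{\le k+1}\phi(0)\|_2,$$
$$S_k(t)=\sup_{\lambda\ge1}\sum_{|I|\le k}\big\|\,|(\Box_B-1)\Gamma^I\phi|+|F||\Gamma^I\phi|\,\big\|_{L^2(\Omega_\lambda(t))},$$
$$X_k(t)=d_k+\int_0^tS_k(t')\,dt',\qquad Y_k(t)=X_k(t)+\langle t\rangle S_{k-1}(t).$$
The last quantity is used for $k\ge1$. Only $\lambda\le R+1$ contributes to the supremum, so all these functions are finite and continuous. They increase with $k$.

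We use Kato's inequality $|\partial|u||\le|Du|$ to transfer scalar Sobolev inequalities to covariant derivatives.

**Lemma 6.** Let $u=\Gamma^I\phi$ with $|I|\le k$. Then
$$\|D^{\le1}u(t)\|_{L^2(\Omega_\lambda(t))}+\|u(t)\|_{L^4(\Omega_\lambda(t))}\lesssim X_k(t). \tag{4.1}$$
Next let $h(x)=\sqrt{\tau^2+|x|^2}-(\lambda-1)$, where $\tau\ge0$, and $\tau=0$ if $\lambda>1$. Let $\bar D_j=D_j+(\partial_jh)D_0$ be the covariant derivative along the graph of $h$. Then
$$\int_{0<h(x)\le t}\big(|u|^2+|\bar Du|^2\big)(h(x),x)\,dx\lesssim X_k(t)^2. \tag{4.2}$$

*Proof.* We have the identity
$$\partial_t(|u|^2+|Du|^2)-2\partial_j\operatorname{Re}\langle D_0u,D_ju\rangle=-2\operatorname{Re}\langle(\Box_B-1)u,D_0u\rangle+2\operatorname{Re}\langle F_{0j}u,D_ju\rangle .$$
The flux density through the graph of any function $h$ with $|\partial h|\le1$ is
$$|u|^2+|\bar Du|^2+(1-|\partial h|^2)|D_0u|^2\ge0 .$$
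The initial energy in $\Omega_\lambda(0)$ is $O(d_k^2)$, since $\lambda\le1+|x|$ there.

Let $\mathcal M=\sup_{t'\le t}\|D^{\le1}u(t')\|_{L^2(\Omega_\lambda(t'))}$. Integrating the identity over $\Omega_\lambda$ gives $\mathcal M^2\lesssim d_k^2+\mathcal M\int_0^tS_k$. Hence $\mathcal M\lesssim X_k(t)$.

The embedding $H^1\subset L^4$ holds uniformly on exteriors of discs, since they satisfy a uniform cone condition. This proves (4.1). For (4.2), integrate the identity over $\{0<t'<\min(h(x),t)\}$, which is contained in $\Omega_\lambda$. $\square$

We need two standard inequalities on a closed disc $\mathcal B$ of radius $\Lambda\ge1$. For any unitary connection $\nabla$ and any scalar function $w$,
$$\sup_{\mathcal B}|u|\lesssim\sum_{j\le2}\Lambda^{j-1}\|\nabla^ju\|_{L^2(\mathcal B)}, \tag{4.3}$$
$$\|w\|_{L^p(\mathcal B)}\lesssim\sqrt p\,\Lambda^{2/p}\big(\|\partial w\|_{L^2(\mathcal B)}+\Lambda^{-1}\|w\|_{L^2(\mathcal B)}\big)\qquad(2\le p<\infty). \tag{4.4}$$
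The first follows by scaling from $H^1\subset L^4$, $W^{1,4}\subset L^\infty$ and Kato's inequality. The second is the rescaled Sobolev inequality with its usual constant $O(\sqrt p)$. Taking $p=2+\log\Lambda$ gives, for every unit disc $\mathcal B_1\subset\mathcal B$,
$$\|w\|_{L^2(\mathcal B_1)}\lesssim(2+\log\Lambda)^{1/2}\big(\|\partial w\|_{L^2(\mathcal B)}+\Lambda^{-1}\|w\|_{L^2(\mathcal B)}\big). \tag{4.5}$$

Put
$$\zeta(t)=\ell^{1/4}\langle t\rangle^{-1/2}.$$

**Lemma 7.** For $k\ge1$,
$$|\Gamma^{\le k-1}\phi|\lesssim\ell^{1/2}\rho^{-1}Y_k(t)\quad\text{on }\Omega_\lambda(t), \tag{4.6}$$
$$\|D^{\le1}\phi(t)\|_4\lesssim\zeta(t)Y_1(t). \tag{4.7}$$
If $T=\infty$ and $k\ge2$, then
$$|\Gamma^{\le k-2}\phi|\lesssim\rho^{-1}\sup_{t'\ge0}X_k(t')\quad\text{on }\Omega_\lambda(t). \tag{4.8}$$

*Proof.* Fix a point $(t_*,x_*)$ and put $r_*=|x_*|$. Let $u=\Gamma^I\phi$ with $|I|\le k-1$. Since $|u|$ is nondecreasing in $\lambda$, we may take the largest admissible value, $\lambda=1+(r_*-t_*)_+$. Write $L_j=Z_{j0}=tD_j+x_jD_0$. We first prove (4.6), in three regions.

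*Region 1: $t_*\le8$ or $r_*\ge2t_*$.* Here $\lambda\approx\rho$. The point $x_*$ lies in a closed unit disc contained in $\Omega_\lambda(t_*)$. Applying (4.1) to $\lambda u$ and $\lambda D_\mu u$, and then (4.3), gives $|u(t_*,x_*)|\lesssim\lambda^{-1}X_k(t_*)$.

*Region 2: $t_*\ge8$ and $t_*/2\le r_*\le2t_*$.* Use the graph of Lemma 6 with $\tau^2=(t_*+\lambda-1)^2-r_*^2$. It passes through $(t_*,x_*)$.

Let $\mathcal B$ be the closed disc of radius $t_*/8$ that contains $x_*$ and lies in $\{|x|\le r_*\}$. On $\mathcal B$ we have $0<h\le t_*$ and $s:=\sqrt{\tau^2+|x|^2}\approx t_*$. Along the graph,
$$\bar D_j=s^{-1}\big(L_j+(\lambda-1)D_j\big). \tag{4.9}$$
The operator in parentheses is a combination of the $\Gamma$'s with bounded constant coefficients. Thus (4.2) gives, in $L^2(\mathcal B)$,
$$\|u\|\lesssim X_k(t_*),\qquad\|\bar Du\|+\|\bar D^2u\|\lesssim t_*^{-1}X_k(t_*).$$
Apply (4.5) to $|u|$, and then (4.3) on a unit disc in $\mathcal B$ containing $x_*$. This gives (4.6).

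*Region 3: $t_*\ge8$ and $r_*\le t_*/2$.* Here $\lambda=1$. We work at the fixed time $t=t_*$, on the disc $\mathcal B=\{|x|\le3t/4\}$. Put $v=x/t$ and
$$H=|D^{\le1}\Gamma^{\le1}u|+t|(\Box_B-1)u|+t|F||u|.$$
Then $\|H\|_2\lesssim Y_k(t)$. Write $\equiv$ for equality up to an error $O(H/t)$.

Expanding $L_ju$ and $D_\mu L_ju$ gives
$$D_ju\equiv-v_jD_0u,\qquad D_\mu D_ju\equiv-v_jD_\mu D_0u .$$
Also $D_\mu D_\nu u\equiv D_\nu D_\mu u$. It follows that
$$D_jD_0u\equiv-v_jD_0^2u,\qquad D_iD_ju\equiv v_iv_jD_0^2u .$$
Since $(\Box_B-1)u\equiv0$, we conclude that
$$(1-|v|^2)D_0^2u\equiv-u .$$

Define $w\ge0$ by $w^2=|u|^2+(1-|v|^2)|D_0u|^2$, and note that $1-|v|^2\ge7/16$ on $\mathcal B$. The relations above give
$$\partial_j(w^2)=-2v_j\operatorname{Re}\big\langle D_0u,\ u+(1-|v|^2)D_0^2u\big\rangle+O(wH/t)=O(wH/t).$$
Hence
$$|\partial_xw|\lesssim H/t,\qquad w\lesssim H,\qquad |D^{\le2}u|\lesssim w+H/t .$$
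Apply (4.5) to $w$, and then (4.3) on the unit disc centred at $x_*$. This completes the proof of (4.6).

*Proof of (4.7).* For $t\le8$, use (4.1). Let $t\ge8$. Hölder's inequality and integration by parts give
$$\|\phi\|_4^2\le\|\phi\|_\infty\|\phi\|_2,\qquad\|D_j\phi\|_4^2\le3\|\phi\|_\infty\|D_j^2\phi\|_2 .$$
With (4.1) and (4.6), this handles $\phi$ and $D_x\phi$.

For $D_0\phi$ on $|x|\le3t/4$, apply (4.4) with $p=4$ to the function $w$ of Region 3, taking $u=\phi$. On $|x|\ge3t/4$, use $|D_0\phi|\lesssim|D_x\phi|+t^{-1}|L\phi|$ and (4.1).

*Proof of (4.8).* Now $|I|\le k-2$. Region 1 is already covered. In Region 2, (4.9) and (4.2) give
$$\|\bar D^ju\|_{L^2(\mathcal B)}\lesssim t_*^{-j}\sup X_k\qquad(j\le2),$$
and we apply (4.3) on $\mathcal B$. In Region 3, use the same argument on the hyperboloid through $(t_*,x_*)$, over the disc of radius $t_*/8$ centred at $x_*$. Again $s\approx t_*$ there. This piece of hyperboloid reaches times later than $t_*$, which is allowed because $T=\infty$. $\square$

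## 5. Uniform a priori bounds

**Proposition 8.** For every $M'$ there is $\delta'>0$ such that, if $d_1\le M'$ and $d_0\le\delta'$, then for all $k\ge1$ and $t<T$,
$$Y_k(t)\le C_kd_k,\qquad S_k(t)\le C_kd_k\langle t\rangle^{-5/4}.$$
The constant $C_k$ depends only on the system, on $k$ and $M'$, and on an upper bound for $d_k$.

*Proof.* By Lemma 5 and (2.1), the integrand in $S_k$ is bounded on $\Omega_\lambda(t)$ by a finite sum of products
$$\rho^q\,|D^{\le1}\Gamma^{I_1}\phi|\,|\Gamma^{I_2}\phi|\cdots|\Gamma^{I_n}\phi|,\qquad n\ge3+2q .$$
Put $i_j=|I_j|$, so that $\sum i_j\le k$. Order the factors so that $i_2\ge\dots\ge i_n$. For $k\ge1$, we estimate the product in $L^2(\Omega_\lambda(t))$ as follows.

- **Case A: $i_1=0$.** Put the first factor in $L^4$ by (4.7), the second in $L^4$ by (4.1), and the others in $L^\infty$ by (4.6).
- **Case B: $i_1\ge1$.** Put the first factor in $L^2$ by (4.1), and the others in $L^\infty$ by (4.6).

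The last $n-3$ factors absorb the weight, since $\rho^q(\ell^{1/2}/\rho)^{n-3}\lesssim1$. The resulting bounds are, respectively,
$$\zeta^3\,Y_1X_{i_2}\prod_{j\ge3}Y_{i_j+1}\qquad\text{and}\qquad\zeta^4\,X_{i_1}\prod_{j\ge2}Y_{i_j+1}. \tag{5.1}$$

*The case $k=1$.* Assume $Y_1\le M'+2$ on an interval $[0,T']$, and let constants depend on $M'$. By (4.6), $\|\phi\|_\infty\lesssim\zeta^2$. By (2.1) and (4.1),
$$S_0\lesssim\|\phi\|_\infty^2X_0\lesssim\zeta^4X_0 .$$
Gronwall's inequality gives $X_0+\langle t\rangle S_0\lesssim d_0$. Sobolev embedding and interpolation between $L^2$ and $L^4$ then give
$$\|\phi\|_\infty\lesssim\|D^{\le1}\phi\|_3\lesssim X_0^{1/3}X_1^{2/3}\lesssim d_0^{1/3}.$$

When $k=1$, the third factor of each product is undifferentiated. Keep its $L^\infty$ norm in Cases A and B, and interpolate between the two bounds for $\|\phi\|_\infty$. This gives
$$S_1\lesssim\|\phi\|_\infty\,\zeta X_1\lesssim d_0^{1/30}\zeta^{14/5}X_1\lesssim d_0^{1/30}\langle t\rangle^{-5/4}X_1 .$$
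Therefore, if $\delta'$ is small,
$$Y_1\le d_1\exp(Cd_0^{1/30})+Cd_0\le M'+1\quad\text{on }[0,T'].$$

At $t=0$ we have $\|\phi(0)\|_\infty\lesssim d_1$, so $Y_1(0)\le d_1+Cd_0\le M'+1$. By continuity, the estimates hold on all of $[0,T)$. Since $d_0\le d_1$, this proves the case $k=1$.

*The case $k\ge2$.* Every index in (5.1) is at most $k$. Moreover, at most one index in each product equals $k$. Indeed, two such indices would force $\sum i_j\ge\min(2k-1,3k-3)>k$.

The induction hypothesis therefore gives
$$S_k\lesssim\langle t\rangle^{-5/4}Y_k,\qquad Y_k\le X_k+Cd_k\lesssim X_k .$$
Gronwall's inequality finishes the proof. $\square$

## 6. Proof of Theorem 1

### Step 1: the initial norms

We claim that $d_k\lesssim E_k$ for $k\ge1$, with a constant depending on an upper bound for $E_k$.

Assign order $0$ to $f$, order $1$ to $g$, and order $1$ to each derivative. Commute derivatives using the Chern–Simons equation, eliminate time derivatives using the matter equation, and substitute $D=D^A-cJ$. By induction on $j$, each component of $D^j\phi(0)$ is a sum of two kinds of terms:

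- linear terms of order at most $j$ in the spatial $A$-derivatives of $f$ and $g$;
- products of such derivatives, of total order at most $j-1$.

For $j\le k+1$, each factor in a product has order at most $k$. By the Kato and Sobolev inequalities, its $L^p$ norm with weight $\langle x\rangle^k$ is $O(E_k)$ for every $2\le p<\infty$. Hölder's inequality proves the claim.

In the same way, using $\|f\|_\infty\lesssim E_1$, we have $d_0\lesssim E_0$. For compactly supported $f$, integration by parts gives $\|D^A_xf\|_2^2\lesssim\|f\|_2E_1$.

Consequently, for suitable $M'$ and $\delta$ depending on $M$, Proposition 8 applies to all data with $(f,g)$ compactly supported, $E_1\le M+1$ and $\|f\|_2+\|g\|_2\le\delta$.

### Step 2: compactly supported matter

Take such data and use the temporal gauge $A_0=0$. We solve
$$\kappa\,\partial_tA_j=\epsilon_{0jl}J^l$$
together with the matter equation in first order form. For (CSD), this is the Dirac equation. For (CSH), introduce unknowns $u_\mu$ with initial values $(g,D^A_xf)$, put $J_\mu=2[\![\phi,u_\mu]\!]$, and use
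$$\partial_t\phi=u_0,\qquad\partial_tu_0=D^A_ju_j-\phi-U(\phi),\qquad\partial_tu_j=D^A_ju_0+\kappa^{-1}\epsilon_{0jl}J^l\phi .$$

Both systems are semilinear symmetric hyperbolic, with constant principal part, propagation speed one, and polynomial nonlinearity. We use the standard theory of such systems (see [T, Chapter 16]). Smooth compactly supported data have smooth local solutions, these continue as long as they stay bounded, and smooth solutions are unique in backward light cones.

If $(f,g)$ is supported in $|x|\le R$, then in $|x|\ge R+t$ the solution is the static one, $A_j=a_j$ and $\phi=0$. So the behaviour of $a$ at infinity is irrelevant: on a bounded time interval, we may cut $a$ off far away, solve, and restore it.

The constraints propagate. For (CSH), the equations give $\partial_t(u_j-D^A_j\phi)=0$, so $u_j=D_j^A\phi$. Next, $D^A_\mu J^\mu=0$. For (CSD) this is (2.2). For (CSH) it follows from antisymmetry and from $[\![\phi,U(\phi)]\!]=0$, which expresses the invariance of the potential. The Bianchi identity then gives $\partial_t(\kappa F^A_{12}-J^0)=0$. We have therefore solved the original system.

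Proposition 8 and (4.6), with $k=2$, bound $\phi$ and $D\phi$. They hence bound $\partial_tA_j$, so the solution is global. Lemmas 6 and 7 with $\lambda=1$ now give (1.1) and (1.2) for the connection $B$. They also give
$$\begin{gathered}\|D^{\le1}\Gamma^{\le1}\phi\|_2+\|\Gamma^{\le1}\phi\|_4\lesssim E_1,\qquad\|D^{\le1}\phi\|_4\lesssim E_1\zeta,\\ |\phi|\lesssim E_1\ell^{1/2}\rho^{-1}\lesssim E_1\zeta^2.\end{gathered}\tag{6.1}$$

For (CSD) we must return to $A=B+cJ$. The difference $\Gamma_A^I\phi-\Gamma^I\phi$ is a sum of terms
$$p(t,x)P(\Gamma^{I_1}\phi,\dots,\Gamma^{I_n}\phi),\qquad \sum|I_j|\le|I|-1,\qquad n\ge1+2\deg p .$$
Applying $D^A$ gives terms of the same form with at most one extra $D$. Estimate all factors but one by (4.6), keeping the factor that carries this $D$ if there is one. These factors absorb $p$. Hence (1.1) and (1.2) hold for $A$ as well.

### Step 3: removing the support condition

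We truncate the data while preserving the constraint. In this step, derivatives and curvature are those of $a$. The constraint reads $F_{12}=q(f,g)$, with $q$ quadratic.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $0\le\chi\le1$. In polar coordinates $(r,\theta)$, put $\chi_R=\chi(r-R)$ for integers $R\ge1$. Define a $\mathfrak g$-valued function $\xi$ by the linear ODE
$$D_r\xi=r(\chi_R^2-1)F_{12},\qquad\xi=0\ \text{ for }r\le R .$$
The connection $a^R=a+\xi\,d\theta$ has curvature $\chi_R^2F_{12}$. Therefore $(a^R,\chi_Rf,\chi_Rg)$ are smooth data satisfying the constraint. They agree with $(a,f,g)$ for $r\le R$.

**Claim.** If $k\ge1$ and $E_k<\infty$, then the norm $E_k$ of the truncated data tends to $E_k$ as $R\to\infty$.

We must show that the contribution of the annulus $R\le r\le R+1$ tends to zero. Split it into $R$ equal sectors $\mathcal Q$, with coordinates $r$ and $y=R\theta$. These coordinates are equivalent to Cartesian ones to every order, uniformly in $R$. Put
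$$e_{\mathcal Q}=\|D_x^{\le k+1}f\|_{L^2(\mathcal Q)}+\|D_x^{\le k}g\|_{L^2(\mathcal Q)}.$$
For large $R$ we have $e_{\mathcal Q}\le1$.

On $\mathcal Q$, choose the gauge in which $a_r=0$ everywhere and $a_y=0$ at $r=R$. Then
$$a_y=\int_R^r\frac{r'}R\,q(f,g)\,dr',\qquad a^R_y=\int_R^r\frac{r'}R\,\chi_R^2\,q(f,g)\,dr' . \tag{6.2}$$
Integration in $r$ is bounded on each $W^{j,p}(\mathcal Q)$. Also, $(D^j-\partial^j)f$ is a sum of products of derivatives of $a$ and $f$ of total order at most $j-1$, and likewise for $g$. We use these two facts repeatedly. In the following list, $p<\infty$ is arbitrary and every norm is $O(e_{\mathcal Q})$.

1. By the Kato and Sobolev inequalities, $D_x^{\le k}f$ and $D_x^{\le k-1}g$ lie in $L^p$, and $f\in L^\infty$.
2. By induction on $j\le k-1$, we have $f,g,a\in W^{j,p}$.
3. It follows that $f\in W^{k,p}$ and $g\in H^k$.
4. Hence $q(f,g)\in H^k$, and so $a,a^R\in H^k$ by (6.2).
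5. Finally, $f\in H^{k+1}$.

Expanding the $a^R$-covariant derivatives now shows that the covariant $H^{k+1}\times H^k$ norm of $(\chi_Rf,\chi_Rg)$ on $\mathcal Q$ is $O(e_{\mathcal Q})$. The sum $R^{2k}\sum_{\mathcal Q}e_{\mathcal Q}^2$ is bounded by the tail of a convergent integral. This proves the claim.

For large $R$, Step 2 applies to the truncated data with uniform constants. By uniqueness in cones, the temporal gauge solutions for $R$ and $R'>R$ agree on $|t|+|x|<R$. They therefore define a global smooth solution with data $(a,f,g)$. The estimates (1.1), (1.2) and (6.1) pass to this solution by Fatou's lemma.

Any smooth solution can be put in the temporal gauge by a transformation equal to the identity at $t=0$. Uniqueness in cones then gives the uniqueness statement. $\square$

## 7. Proof of Theorem 2

We use only the estimates (6.1) and the equations. Put $E=E_1$ and $\beta=x^\mu B_\mu$. Constants may depend on $M$.

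### 7.1 A criterion for scattering

**Lemma 9.** Suppose that in some gauge $B\in C^1$ and $\phi\in C^2$, and that for $t\ge1$,
$$\|B\|_4\lesssim E^2\zeta,\qquad\|\beta\|_4\lesssim E^2,\qquad\|(\partial^\mu B_\mu)\phi\|_2\lesssim E^3\zeta^3 . \tag{7.1}$$
Then the conclusion of Theorem 2 holds in that gauge.

*Proof.* With $\Box=\partial^\mu\partial_\mu$, equation (2.1) becomes
$$(\Box-1)\phi=N-2B^\mu D_\mu\phi-(\partial^\mu B_\mu)\phi+B^\mu B_\mu\phi .$$
The potentially long-range term is $B^\mu D_\mu\phi$. Since $\beta=tB_0+x_jB_j$, it satisfies
$$tB^\mu D_\mu\phi=B_jL_j\phi-\beta D_0\phi .$$
By (6.1) and (7.1), its $L^2$ norm is $O(E^3\zeta/t)$. The terms $N$ and $B^\mu B_\mu\phi$ are $O(E^3\zeta^4)$ in $L^2$. Thus
$$\|(\Box-1)\phi(t)\|_2\lesssim E^3\zeta^3=E^3\langle t\rangle^{-3/2}\ell^{3/4}.$$
Also $(\phi,\partial_t\phi)(1)\in H^1\times L^2$, because $B\phi\in L^2$. Duhamel's formula gives a free Klein–Gordon wave $\phi_+$ with
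$$\|(\phi-\phi_+)(t)\|_{H^1}+\|\partial_t(\phi-\phi_+)(t)\|_2\lesssim E^3\int_t^\infty\zeta^3\,dt'\lesssim E^3t^{-1/2}\ell^{3/4}.$$

For (CSD), it remains to check that $\phi_+$ solves the free Dirac equation. The function $z=(i\gamma^\mu\partial_\mu+m)\phi_+$ solves $(i\gamma^\mu\partial_\mu-m)z=0$, so $\|z(t)\|_2$ is constant. On the other hand,
$$\|z(t)\|_2\lesssim\|B+cJ\|_4\|\phi\|_4+o(1)\to0 .$$
Hence $z=0$. $\square$

We now verify (7.1) in the two gauges. By (2.1), $x^\nu F_{\nu\mu}$ is a linear combination of the expressions
$$b(\phi,Z_{\nu\sigma}\phi)+x_\nu Q_\sigma-x_\sigma Q_\nu . \tag{7.2}$$
The quadratic part thus has no growing coefficient. For the quartic part we use $\rho|\phi|^2\lesssim1$.

### 7.2 The radial gauge

Suppose $x^\mu A_\mu=0$. Then $\beta=-c\,x^\mu J_\mu$, which vanishes for (CSH). For (CSD), we have $|\beta|\lesssim\rho|\phi|^2$, so
$$\|\beta\|_4\lesssim E\ell^{1/2}\|\phi\|_4\lesssim E^2 .$$

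For any connection, the definition of curvature gives
$$(1+x^\nu\partial_\nu)B_\mu=\omega_\mu,\qquad\text{where }\ \omega_\mu=x^\nu F_{\nu\mu}+D_\mu\beta .$$
Integrating along rays,
$$B_\mu(t,x)=\int_0^1\omega_\mu(st,sx)\,ds . \tag{7.3}$$

We claim that $\omega_\mu$ is a sum of terms of the forms $P(\phi,\Gamma\phi)$ and $x_\sigma P(\phi,\phi,\phi,\phi)$, where $\Gamma=1$ is allowed. For $x^\nu F_{\nu\mu}$ this is (7.2). For $D_\mu\beta$ in the Dirac case, (2.2) gives
$$D^A_\mu(x^\nu J_\nu)=J_\mu+2\{\phi,i\gamma^\nu Z^A_{\nu\mu}\phi\}+2x_\mu\{\phi,i\gamma^\nu D^A_\nu\phi\}.$$
The last term equals $-2mx_\mu\{\phi,\phi\}=0$. Replacing $A$-derivatives by $B$-derivatives adds only quartic terms with linear coefficients. This proves the claim.

By the claim and (6.1), for all $t\ge0$,
$$\|\omega\|_4\lesssim\|\phi\|_\infty\|\Gamma^{\le1}\phi\|_4\lesssim E^2\zeta^2,$$
$$\|D\omega\|_2\lesssim\|D^{\le1}\phi\|_4\|\Gamma^{\le1}\phi\|_4+\|\phi\|_\infty\|D\Gamma^{\le1}\phi\|_2\lesssim E^2\zeta .$$
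Minkowski's inequality in (7.3) gives
$$\|B(t)\|_4\le\int_0^1s^{-1/2}\|\omega(st)\|_4\,ds\lesssim E^2\langle t\rangle^{-1/2}.$$
It follows that $\|\partial\omega\|_2\lesssim\|D\omega\|_2+\|B\|_4\|\omega\|_4\lesssim E^2\zeta$. Differentiating (7.3), we obtain
$$\|\partial B(t)\|_2\le\int_0^1\|(\partial\omega)(st)\|_2\,ds\lesssim E^2\zeta(t).$$
Since $\|\phi\|_\infty\lesssim E\zeta^2$, all three bounds in (7.1) hold.

### 7.3 The Coulomb gauge

Let $G=U(1)$, and let $\mathcal K_j(x)=x_j/(2\pi|x|^2)$ be the kernel of $\Delta^{-1}\partial_j$. The Hardy–Littlewood–Sobolev inequality gives
$$\|\mathcal K_j*w\|_4\lesssim\|w\|_{4/3}.$$
The kernel is locally integrable and belongs to $L^4$ near infinity. Hence, if $w$ is smooth and $w,\partial_{t,x}w\in L^\infty_tL^{4/3}_x$, then $\mathcal K_j*w$ is $C^1$ and may be differentiated under the integral. By (6.1), this applies to $w=F$ and $w=J$.

By the Bianchi identity, the form $\mathcal K_j*F_{j\mu}\,dx^\mu$ has exterior derivative $F$. So, after a $C^2$ gauge transformation,
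$$B_\mu=\mathcal K_j*F_{j\mu}.$$
We check (7.1) in this gauge.

First,
$$\|B\|_4\lesssim\|F\|_{4/3}\lesssim\|\phi\|_4\|D^{\le1}\phi\|_2\lesssim E^2\zeta .$$

Second, $\mathcal K_j(x-y)(x-y)_lF_{jl}(t,y)=0$ by the antisymmetry of $F$. The weight therefore passes through the convolution:
$$\beta=\mathcal K_j*(x^\mu F_{j\mu}).$$
By (7.2), $\|\beta\|_4\lesssim\|\phi\|_4\|\Gamma^{\le1}\phi\|_2\lesssim E^2$.

Third, $\partial^\mu B_\mu=\mathcal K_j*\partial^\mu F_{j\mu}$. By (3.1), and (3.2) with $\sigma=0$,
$$|\partial^\mu F_{j\mu}|\lesssim t^{-1}|D\phi||Z\phi|+|\phi|^3|D^{\le1}\phi| .$$
The right side is $O(E^2\zeta^3)$ in $L^{4/3}$ for $t\ge1$. Hence $\|\partial^\mu B_\mu\|_4\lesssim E^2\zeta^3$, and (7.1) follows.

For (CSH) we have $A=B$, so the proof is complete.

For (CSD), we have proved scattering in the Coulomb gauge of $B$, and we must pass to that of $A=B+cJ$. Since $F^A=F+c\,dJ$,
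$$\mathcal K_j*F^A_{j\mu}=A_\mu-\partial_\mu\vartheta,\qquad\text{where }\ \vartheta=c\,\mathcal K_j*J_j .$$
The matter field in the Coulomb gauge of $A$ is therefore $e^\vartheta\phi$. We have
$$\|\vartheta\|_{W^{1,4}}\lesssim\|J\|_{W^{1,4/3}}\lesssim E^2\zeta,\qquad\|\phi\|_{W^{1,4}}\lesssim\|D^{\le1}\phi\|_4+\|B\|_4\|\phi\|_\infty\lesssim E\zeta .$$
Thus $\|e^\vartheta\phi-\phi\|_{H^1}\lesssim E^3\zeta^2$, which is smaller than the claimed error. This proves Theorem 2. $\square$

### 7.4 Proof of Corollary 3

Equation (1.3) is (CSD) with $G=U(1)$, $W=\mathbb C$ and connection $iA$, in the Coulomb gauge. Splitting the kernel $\mathcal K_j$ at $|x|=1$, and using the boundedness of the Riesz transforms, gives
$$\|A\|_\infty+\|\partial_xA\|_4\lesssim\|\psi\|_{L^2\cap L^\infty}^2,\qquad\|\partial_xA\|_{H^1}\lesssim\|\psi\|_{H^2}^2,$$
together with their bilinear versions. So the nonlinearity is Lipschitz on bounded subsets of $H^2$, and (1.3) is locally well-posed there. The same bounds show that the ordinary and covariant $H^2$ norms control each other, with or without the weight $\langle x\rangle$.

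For $\psi(0)\in C_c^\infty$, apply Theorems 1 and 2, taking $a$ to be the Coulomb potential of $\psi(0)$. The transformation to the Coulomb gauge is then constant at $t=0$, so we may take it to be the identity there. This gives a global solution of (1.3), with an $H^2$ bound and a scattering rate depending only on $M$.

For general data, approximate $\psi(0)$ by test functions in the weighted norm. The uniform $H^2$ bound and the Lipschitz estimate give convergence in $C([-T,T];H^2)$ for every $T$.

Let $\mathcal S(t)$ be the free Dirac group, which is unitary on $H^1$. The uniform estimate
$$\|\mathcal S(-t)\psi(t)-\mathcal S(-t')\psi(t')\|_{H^1}\lesssim t^{-1/2}\log^{3/4}(2+t)\qquad(t'\ge t\ge1)$$
passes to the limit, as does its analogue for negative times. This proves scattering. $\square$
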